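\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\dom}{\mathcal D}
\newcommand{\C}{\mathbb C}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\hf}{\frac12}
\newcommand{\Ar}{\cA|_{H_1\times H_1}}
\newcommand{\ii}{{\rm i}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{\bf\Large Quadratic Pencil and Quadratic Numerical Range\\ for Damped Systems: A Short Proof of Spectral Inclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the spectral inclusion theorem of Jacob, Tretter, Trunk and Vogt for the quadratic numerical range of the operator matrix belonging to $\ddot z+D\dot z+A_0z=0$, where the accretive damping $D$ may be as strong as $A_0$. The proof factorizes a scalar quadratic polynomial and applies the Lax--Milgram lemma. It yields the inclusion for the whole spectrum, without their hypothesis on the resolvent set. Their explicit enclosures for uniformly accretive, sectorial and self-adjoint damping then follow, in a few lines each, from one set of inequalities for two non-negative numbers with sum~$1$.
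\end{abstract}

\noindent{\bf Keywords} Damping, spectrum, operator matrix, quadratic pencil, quadratic numerical range.

\section{Introduction}

The vibrations of a damped beam, or of a pipe conveying fluid, are governed by an equation
\begin{equation}\label{sys}
\ddot z(t)+D\dot z(t)+A_0z(t)=0
\end{equation}
in a Hilbert space $H$, with a uniformly positive stiffness operator $A_0$ and an accretive damping operator $D$. Written as a first order system for $(z,\dot z)^\top$, it leads to the operator
\begin{equation}\label{A}
\cA=\begin{bmatrix}0&I\\-A_0&-D\end{bmatrix},\qquad
\dom(\cA)=\left\{\begin{bmatrix}z\\w\end{bmatrix}\in H_\hf\times H_\hf\ \Big|\ A_0z+Dw\in H\right\},
\end{equation}
in the energy space $H_\hf\times H$, where $H_\hf=\dom(A_0^{1/2})$. Enclosures for the spectrum of $\cA$ were found by Jacob and Trunk for self-adjoint and for sectorial damping, see \cite{JT,JT2}.

Jacob, Tretter, Trunk and Vogt \cite{JTTV} improved these enclosures by means of the \emph{quadratic numerical range}. This set goes back to \cite{LT}. It has the spectral inclusion property for bounded operator matrices \cite{LMMT} and for certain diagonally or off-diagonally dominant ones \cite{T}, but in general $\cA$ belongs to none of these classes. Put $H_1=\dom(A_0)$ and $W^2:=W^2(\Ar)$. The main result \cite[Theorem~5.1]{JTTV} states that
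\begin{equation}\label{old}
\sigma_p(\Ar)\subset W^2,\qquad
\sigma_{ap}(\Ar)\cup\sigma_p(\cA)\cup\sigma_{ap}(\cA)\subset\overline{W^2}.
\end{equation}
Its proof uses that $H_1\times H_1$ is a core of $\cA$, determines the limits of the entries of a $2\times2$ determinant along a sequence of approximate eigenvectors, checks that the limit polynomial is non-trivial, and applies Hurwitz' theorem. The whole spectrum is then enclosed if each component of $\C\setminus\overline{W^2}$ meets $\rho(\cA)$, or, by a Krein space argument, if the damping is self-adjoint \cite[Theorem~5.4, Lemma~7.1]{JTTV}. A later inclusion for a class of block operator matrices \cite{QQTW} also concerns the approximate point spectrum.

The purpose of this paper is to replace these arguments by a single estimate. In Theorem~\ref{main} we obtain \eqref{old} together with
\begin{equation}\label{new}
\sigma(\cA)\subset\overline{W^2},
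\end{equation}
with no additional hypothesis. The idea is to work with the pencil $T(\lambda)=\lambda^2+\lambda D+A_0$. The two zeros $\lambda_1,\lambda_2$ of $\la T(\cdot)g,g\ra$ lie in $W^2$, and
\[
\la T(\lambda)g,g\ra=\|A_0^{1/2}g\|^2\Bigl(1-\frac\lambda{\lambda_1}\Bigr)\Bigl(1-\frac\lambda{\lambda_2}\Bigr).
\]
Hence $T(\lambda)$ is coercive on $H_\hf$ whenever $\lambda\notin\overline{W^2}$, and so $\lambda\in\rho(\cA)$. No sequences, core property or connectedness argument are needed.

The ingredients are classical. The reduction of $\cA$ to $T$ is the usual Schur complement step, see e.g.\ \cite{JLT,G}. For bounded coefficients, Tretter and Wagenhofer \cite{TW} showed that the numerical range of an operator polynomial lies in the block numerical range of its companion matrix. Factorizing $\la T(\cdot)g,g\ra$ is a standard device for operator polynomials, see \cite[\S\,26]{M}, and Gerhat and Tretter \cite{GT} used it for unbounded coefficients. They factor out the leading coefficient and work in $H$. This encloses the approximate point spectrum of $T$, and the whole spectrum under further conditions such as closedness and sectoriality of the forms of $T(\lambda)$. Here these forms need not be closed: if $D=A_0$ is unbounded, the form of $T(-1)$ is $\|g\|^2$ with domain $H_\hf$. We factor out the \emph{constant} coefficient instead and work in $H_\hf$, where all forms are bounded.

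In Sections~\ref{sec:acc} and~\ref{sec:sa} we also shorten the proofs of the explicit enclosures \cite[Theorems~6.1, 6.2, 7.2]{JTTV} by deriving all of them from Lemma~\ref{weights}. A by-product is a wider spectral free strip, which we illustrate in Section~\ref{sec:app}. All proofs are independent of the results cited above.

We write $\rho$, $\sigma$, $\sigma_p$ and $\sigma_{ap}$ for resolvent set, spectrum, point spectrum and approximate point spectrum. Theorem numbers in \cite{JTTV} refer to the preprint of March 2017.

\section{Operator framework and the quadratic pencil}

Let $H\ne\{0\}$ be a complex Hilbert space. Our three standing hypotheses are those of \cite{JTTV}.

\medskip\noindent
{\bf (A1)} $A_0$ is self-adjoint in $H$, and $A_0\ge a_0^2$ for some $a_0>0$.

\medskip\noindent
We equip $H_\hf$ with the inner product $\la f,g\ra_\hf:=\la A_0^{1/2}f,A_0^{1/2}g\ra$ and denote by $H_{-\hf}$ the completion of $H$ in the norm $\|A_0^{-1/2}\cdot\|$. Then $H_1$ is dense in $H_\hf$, and the embeddings $H_\hf\subset H\subset H_{-\hf}$ are continuous. The inner product of $H$ extends to a pairing $\la\cdot,\cdot\ra$ on $H_{-\hf}\times H_\hf$, and $A_0$ extends to a unitary operator $H_\hf\to H_{-\hf}$ with $\la A_0f,g\ra=\la f,g\ra_\hf$.

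\medskip\noindent
{\bf (A2)} $D:H_\hf\to H_{-\hf}$ is bounded, and $\Re\la Dg,g\ra\ge0$ for $g\in H_\hf$.

\medskip\noindent
{\bf (A3)} $DH_1\subset H$.

\medskip\noindent
The operator $\cA$ is defined by \eqref{A}, and (A3) ensures that $H_1\times H_1\subset\dom(\cA)$. For $\lambda\in\C$ we consider the bounded operator
\[
T(\lambda):=\lambda^2+\lambda D+A_0:H_\hf\to H_{-\hf}.
\]

\begin{lem}\label{pencil}
Let $\lambda\in\C$.
\begin{enumerate}
\item[\rm(i)] $\ker(\cA-\lambda)=\{(g,\lambda g)^\top\mid g\in\ker T(\lambda)\}$.
\item[\rm(ii)] If there is $c>0$ with $|\la T(\lambda)g,g\ra|\ge c\|g\|_\hf^2$ for all $g\in H_1$, then $\lambda\in\rho(\cA)$. In particular, $0\in\rho(\cA)$.
\end{enumerate}
\end{lem}

\begin{proof}
For $(z,w)^\top,(u,v)^\top\in H_\hf\times H$, substituting the first row into the second shows that the equation $(\cA-\lambda)(z,w)^\top=(u,v)^\top$ is equivalent to
\begin{equation}\label{schur}
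w=u+\lambda z,\qquad T(\lambda)z=-v-(D+\lambda)u.
\end{equation}
Note that \eqref{schur} implies $w\in H_\hf$ and $A_0z+Dw=-v-\lambda w\in H$, i.e.\ $(z,w)^\top\in\dom(\cA)$. The case $u=v=0$ is (i).

For (ii) we recall the Lax--Milgram argument. The operator $S:=A_0^{-1}T(\lambda)$ is bounded in $H_\hf$, and $|\la Sg,g\ra_\hf|\ge c\|g\|_\hf^2$ for all $g\in H_\hf$ by density. Hence $S$ is bounded below, and only $0$ is orthogonal to its range. Thus $S$ and $T(\lambda)$ are boundedly invertible, and \eqref{schur} has a unique solution, which depends continuously on $(u,v)^\top$. For $\lambda=0$ we can take $c=1$.
\end{proof}

\section{The quadratic numerical range (QNR) and the pencil}

\begin{defn}[{\cite[Definition~4.1]{JTTV}}]
The \emph{quadratic numerical range} $W^2=W^2(\Ar)$ consists of the eigenvalues of the matrices
\[
\cA_{f,g}:=\begin{bmatrix}
0&\dfrac{\la g,f\ra_\hf}{\|f\|_\hf\|g\|}\\[2.5ex]
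-\dfrac{\la A_0f,g\ra}{\|f\|_\hf\|g\|}&-\dfrac{\la Dg,g\ra}{\|g\|^2}
\end{bmatrix},\qquad f,g\in H_1\setminus\{0\}.
\]
\end{defn}

Expanding the determinant, we find
\begin{equation}\label{det}
\|g\|^2\det(\cA_{f,g}-\lambda)=\lambda^2\|g\|^2+\lambda\la Dg,g\ra+\frac{|\la f,g\ra_\hf|^2}{\|f\|_\hf^2}.
\end{equation}
For $f=g$ the right hand side is $\la T(\lambda)g,g\ra$. Therefore
\begin{equation}\label{zeros}
g\in H_1\setminus\{0\},\quad \la T(\lambda)g,g\ra=0\quad\Longrightarrow\quad\lambda\in W^2.
\end{equation}

\section{Spectral inclusion for the QNR}

The following theorem contains \cite[Theorems~5.1 and~5.4]{JTTV}.

\begin{thm}\label{main}
Under the hypotheses {\rm(A1)--(A3)},
\[
\sigma(\cA)\subset\overline{W^2},\qquad \sigma_p(\Ar)\subset W^2.
\]
In particular, $\sigma_{ap}(\Ar)$, $\sigma_p(\cA)$ and $\sigma_{ap}(\cA)$ are contained in $\overline{W^2}$.
\end{thm}

\begin{proof}
Suppose that $r:=\operatorname{dist}(\lambda,W^2)>0$, and let $g\in H_1\setminus\{0\}$. The quadratic polynomial $\la T(\cdot)g,g\ra$ takes the value $\|g\|_\hf^2\ne0$ at $0$, and its zeros $\lambda_1,\lambda_2$ lie in $W^2$ by \eqref{zeros}. Since $|\lambda_j|\le|\lambda_j-\lambda|+|\lambda|$ and $|\lambda_j-\lambda|\ge r$, we have
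\[
|\la T(\lambda)g,g\ra|=\frac{|\lambda_1-\lambda|}{|\lambda_1|}\,\frac{|\lambda_2-\lambda|}{|\lambda_2|}\,\|g\|_\hf^2\ \ge\ \Bigl(\frac r{r+|\lambda|}\Bigr)^{2}\|g\|_\hf^2 .
\]
So $\lambda\in\rho(\cA)$ by Lemma~\ref{pencil}~(ii), which proves the first inclusion. The second is Lemma~\ref{pencil}~(i) combined with \eqref{zeros}. The three sets in the last claim are subsets of $\sigma(\cA)$.
\end{proof}

\begin{rem}
(a) The accretivity of $D$ was not used.

(b) If $DH_\hf\subset H$, then $T(\lambda)g=0$ forces $g\in H_1$. Hence $\sigma_p(\cA)=\sigma_p(\Ar)\subset W^2$ in this case, which is \cite[Proposition~5.2]{JTTV}.

(c) In the variable $\omega=1/\lambda$, the proof is the classical factorization argument for the monic polynomial $\omega^2+\omega A_0^{-1}D+A_0^{-1}$, whose coefficients are bounded in $H_\hf$. This explains why the strength of $D$ causes no difficulty.
\end{rem}

\section{Accretive and sectorial damping:\\ enclosures for QNR and spectrum}\label{sec:acc}

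As in \cite{JTTV}, let $\beta,\delta,\mu\in[0,\infty)$ be the largest and $\gamma\in[0,\infty]$ the smallest constants such that, for all $g\in H_\hf\setminus\{0\}$,
\begin{equation}\label{const}
\max\bigl\{\beta\|g\|^2,\ \delta\|g\|_\hf^2,\ \mu\|g\|\|g\|_\hf\bigr\}\le\Re\la Dg,g\ra\le\gamma\|g\|^2.
\end{equation}
Then $\mu^2\ge\beta\delta$, and (A1) gives $\mu\ge a_0\delta$ and $\beta\ge a_0\mu$. Thus $\delta>0$ implies $\mu>0$, which implies $\beta>0$. We call $D$ \emph{sectorial with constant} $k\ge0$ if
\begin{equation}\label{sect}
|\Im\la Dg,g\ra|\le k\Re\la Dg,g\ra,\qquad g\in H_1.
\end{equation}
By Theorem~\ref{main} and Lemma~\ref{pencil}~(ii),
\[
\sigma(\cA)\subset\Sigma:=\overline{W^2}\setminus\{0\}.
\]
We state all enclosures for $\Sigma$, so that they hold for both the spectrum and the QNR. From now on we write $\lambda=-t+\ii y$ with real $t,y$.

\begin{lem}\label{weights}
For every $\lambda\in\Sigma$ there are $a,b\ge0$ with $a+b=1$ such that
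\begin{gather}
\beta a\le t,\qquad \delta|\lambda|^2b\le t,\qquad \mu|\lambda|\sqrt{ab}\le t,\label{w1}\\
t\le\gamma a\quad\text{if }\gamma<\infty,\label{w2}\\
|y|\,|a-b|\le kt\quad\text{if \eqref{sect} holds}.\label{w3}
\end{gather}
In particular, $-\gamma\le\Re\lambda\le0$.
\end{lem}

\begin{proof}
The inequalities are preserved under limits and $[0,1]$ is compact, so we may assume $\lambda\in W^2\setminus\{0\}$. Choose $f,g$ for which \eqref{det} vanishes, and put
\[
a:=\|g\|^2,\qquad b:=\frac{|\la f,g\ra_\hf|^2}{|\lambda|^2\|f\|_\hf^2}.
\]
After rescaling $g$ we have $a+b=1$. Division of \eqref{det} by $\lambda$ gives
\begin{equation}\label{id}
\la Dg,g\ra=-a\lambda-b\overline\lambda=t-\ii(a-b)y,
\end{equation}
and $\|g\|_\hf^2\ge|\lambda|^2b$ by the Cauchy--Schwarz inequality. Now insert $g$ into \eqref{const} and \eqref{sect}.
\end{proof}

Identity \eqref{id} occurs in \cite{JTTV} as well, where the enclosures are derived with the normalization $\|g\|=1$. The normalization $a+b=1$ turns $\Re\la Dg,g\ra$ into $t$. The four enclosures below then amount to the identities
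\[
a+b=1,\qquad b-a=1-2a,\qquad (a-b)^2+4ab=1,\qquad a-b=1-2b.
\]

\begin{thm}[{cf.\ \cite[Theorem~6.1]{JTTV}}]\label{acc}
Let $\delta>0$. Put $I_0:=\emptyset$ if $\beta\delta\le4$, and
\[
I_0:=\Bigl(\tfrac\beta2\Bigl(1-\sqrt{1-\tfrac4{\beta\delta}}\,\Bigr),\ \tfrac\beta2\Bigl(1+\sqrt{1-\tfrac4{\beta\delta}}\,\Bigr)\Bigr)\qquad\text{if }\beta\delta>4.
\]
Then every $\lambda\in\Sigma$ satisfies $0<t\le\gamma$, $t\notin I_0$, and
\[
y^2\le\frac\beta\delta\,\frac t{\beta-t}-t^2\qquad\text{if }t<\beta.
\]
\end{thm}

\begin{proof}
By \eqref{w1},
\[
1=a+b\le\frac t\beta+\frac t{\delta|\lambda|^2}.
\]
Hence $t>0$ and $(\beta-t)(t^2+y^2)\le\beta t/\delta$, which is the bound for $y$. It follows that $t(\beta-t)\le\beta/\delta$, i.e.\ $t\notin I_0$.
\end{proof}

\begin{thm}[{cf.\ \cite[Theorem~6.2]{JTTV}}]\label{sec}
Let $D$ be sectorial with constant $k$, let $\beta>0$, and let $\lambda\in\Sigma$. Then $0<t\le\gamma$, and the following hold.
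\begin{enumerate}
\item[\rm(i)] If $t<\beta/2$, then $|y|\le\dfrac{kt}{1-2t/\beta}$.
\item[\rm(ii)] If $\mu>0$, then $|y|\le k_\mu t$, where $k_\mu\ge0$ is given by
\[
k_\mu^2:=\frac2{\mu^2}+\frac{k^2-1}2+\sqrt{\Bigl(\frac2{\mu^2}+\frac{k^2-1}2\Bigr)^2+k^2}\ \in\ \Bigl[k^2,\,k^2+\frac4{\mu^2}\Bigr].
\]
\item[\rm(iii)] If $\delta>0$, then $|y|\le h(t)$, where $h(t)$ is the largest real zero of the cubic $P(\eta):=(\eta^2+t^2)(\eta-kt)-2t\eta/\delta$. Moreover,
\[
kt\le h(t)\le\min\biggl\{kt+\frac1\delta,\ \frac{kt}2+\sqrt{\Bigl(\frac{kt}2\Bigr)^2+\frac{2t}\delta}\,\biggr\}\le kt+\min\biggl\{\frac1\delta,\sqrt{\frac{2t}\delta}\biggr\}.
\]
\end{enumerate}
\end{thm}

\begin{proof}
If $t=0$, then $a=0$ by \eqref{w1} and thus $y=0$ by \eqref{w3}, contrary to $\lambda\ne0$. The three bounds for $|y|$ all come from \eqref{w1} and \eqref{w3}.

(i) We have $|y|(1-2t/\beta)\le|y|(1-2a)=|y|(b-a)\le kt$.

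(ii) We may assume $q:=y^2/t^2>0$. Then
\[
1=(a-b)^2+4ab\le\frac{k^2}q+\frac4{\mu^2(1+q)},
\]
i.e.\ $p(q):=(q+1)(q-k^2)-4q/\mu^2\le0$. Since $k_\mu^2$ is the larger zero of $p$, we get $q\le k_\mu^2$. The bounds for $k_\mu^2$ follow from $p(k^2)\le0<p(k^2+4/\mu^2)$.

(iii) We have
\[
|y|\Bigl(1-\frac{2t}{\delta|\lambda|^2}\Bigr)\le|y|(1-2b)=|y|(a-b)\le kt,
\]
i.e.\ $P(|y|)\le0$. Also $P(kt)\le0$, and $P(\eta)\to\infty$ as $\eta\to\infty$, so $h(t)\ge\max\{|y|,kt\}$. Finally, if $\eta:=h(t)>0$, then
\[
\eta-kt=\frac{2t\eta}{\delta(\eta^2+t^2)}\le\min\Bigl\{\frac1\delta,\frac{2t}{\delta\eta}\Bigr\},
\]
and solving for $\eta$ gives the upper bounds.
\end{proof}

\begin{rem}
In \cite[Theorems~6.1 and~6.2~(i)]{JTTV} the bound $\Re\lambda\ge-\gamma$ for the spectrum is stated under the assumption that $\rho(\cA)$ contains a point with real part less than $-\gamma$. By Theorem~\ref{main} this assumption can be dropped. Part (i) of Theorem~\ref{sec} was first proved for the spectrum in \cite[Theorem~4.2]{JT2}.
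\end{rem}

Using all three inequalities in \eqref{w1} at once, we can widen the strip in Theorem~\ref{acc}.

\begin{prop}\label{strip}
Let $\delta>0$, $\mu\ge2$ and $\theta:=\frac12\bigl(1+\sqrt{1-4/\mu^2}\,\bigr)$. Then no $\lambda\in\Sigma$ satisfies $1/(\delta\theta)<t<\beta\theta$.
\end{prop}

\begin{proof}
Since $0<t\le|\lambda|$, \eqref{w1} yields $\delta tb\le1$ and $ab\le1/\mu^2=\theta(1-\theta)$. Hence either $a\ge\theta$, so that $t\ge\beta\theta$, or $b\ge\theta$, so that $t\le1/(\delta\theta)$.
\end{proof}

If $\mu^2=\beta\delta$, this interval is $I_0$. As $\theta$ increases with $\mu$, it always contains $I_0$.

\section{Self-adjoint damping: enclosures for QNR and spectrum}\label{sec:sa}

For self-adjoint damping, the numbers $a$ and $b$ are determined at every non-real point.

\begin{thm}[{cf.\ \cite[Theorem~7.2]{JTTV}}]\label{sa}
Let $A_0^{-1/2}DA_0^{-1/2}$ be self-adjoint in $H$. Then the real points of $\Sigma$ satisfy $-\gamma\le\lambda<0$, and the following hold.
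\begin{enumerate}
\item[\rm(i)] Every non-real $\lambda\in\Sigma$ satisfies $\beta/2\le t\le\gamma/2$.
\item[\rm(ii)] If $0<\mu<2$, then $|y|\le\frac{\sqrt{4-\mu^2}}\mu\,t$ for $\lambda\in\Sigma$. If $\mu\ge2$, then $\Sigma\subset(-\infty,0)$.
\item[\rm(iii)] If $\delta>0$, then every non-real $\lambda\in\Sigma$ satisfies $|\lambda+1/\delta|\le1/\delta$. If $\beta\delta>4$, then $\Sigma\subset(-\infty,0)\setminus(-I_0)$.
\end{enumerate}
\end{thm}

\begin{proof}
The claims about real points in the first sentence and in (ii) are immediate from Lemma~\ref{weights}. Condition \eqref{sect} holds with $k=0$, so for $y\ne0$ inequality \eqref{w3} forces $a=b=\frac12$. Then \eqref{w1} and \eqref{w2} read
\[
\frac\beta2\le t\le\frac\gamma2,\qquad \mu|\lambda|\le2t,\qquad\delta|\lambda|^2\le2t.
\]
The first relation is (i). The second means $\mu^2y^2\le(4-\mu^2)t^2$, which gives (ii). The third describes the disk in (iii). If $\beta\delta>4$, then $\mu>2$, and the last claim follows from (ii) and Theorem~\ref{acc}.
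\end{proof}

\begin{rem}
Several of these inclusions for the spectrum go back to \cite[Theorem~3.3]{JT}.
\end{rem}

\section{Application: A pipe with internal and external damping}\label{sec:app}

We add a viscous term $\nu u_t$ to the pipe model of \cite[Section~8]{JTTV} and consider
\[
u_{tt}+Eu_{rrrr}+Cu_{rrrrt}+Ku_{rt}+\nu u_t=0,\qquad r\in(0,1),
\]
with $u=u_{rr}=0$ at $r=0,1$, where $E,C,K>0$ and $0\le\nu\le C\pi^4$. In $H=L^2(0,1)$ we take $A_0=E\,{\rm d}^4/{\rm d}r^4$ with these boundary conditions and $D=\frac CEA_0+K\,{\rm d}/{\rm d}r+\nu$. Then (A1)--(A3) hold with $a_0^2=\min\sigma(A_0)=E\pi^4$, and
\[
\Re\la Dg,g\ra=\tfrac CE\|g\|_\hf^2+\nu\|g\|^2,\qquad g\in H_\hf.
\]
The quotient $s=\|g\|_\hf/\|g\|$ ranges over $[a_0,\infty)$, and $\frac CEs+\frac\nu s$ is increasing there. Hence
\[
\beta=C\pi^4+\nu,\qquad\delta=\frac CE,\qquad\mu=\frac{C\pi^4+\nu}{\sqrt E\,\pi^2}.
\]
For $E=25$, $C=1$, $\nu=2$ we have $\beta\delta\approx3.976$, so $I_0$ is empty. However, $\mu\approx2.014$ and $\theta\approx0.5598$. By Proposition~\ref{strip}, the strip $-55.6\le\Re\lambda\le-44.7$ belongs to $\rho(\cA)$ for every value of $K$.

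\end{document}
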